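# Quasi-isometric rigidity of mapping class groups and pants graphs of nonorientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a nonorientable surface of genus $g$ with $n$ boundary components, where $g+n\ge 8$. We prove that every quasi-isometry of the mapping class group of $N$, of its pants graph, or of its Weil–Petersson Teichmüller space is at bounded distance from a unique mapping class. The main geometric tool is a rigidity theorem for maximal flats in median spaces, which need not have top dimension. We also show that the Weil–Petersson isometry group is the mapping class group whenever $g+n\ge4$.

## 1. Introduction

Surfaces are compact and connected. We write $S_{g,n}$ and $N_{g,n}$ for the orientable and nonorientable surfaces of genus $g$ with $n$ boundary components. The group $\mathrm{Mod}(\Sigma)$ consists of the isotopy classes of all homeomorphisms of $\Sigma$, and carries a word metric. The pants graph is $\mathcal P(\Sigma)$; in the nonorientable case it was defined by Papadopoulos and Penner [PP].

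**Previous results.** For orientable surfaces, Margalit [M] computed the automorphisms of the pants graph. Quasi-isometric rigidity of the mapping class group was proved by Hamenstädt [H] and by Behrstock, Kleiner, Minsky and Mosher [BKMM], with later proofs in [Bo2, BHS]. Bowditch [Bo3] proved it for the pants graph, with finitely many exceptions.

For nonorientable surfaces, the known rigidity theorems are combinatorial or algebraic. Atalan and Korkmaz [AK] treated the curve complex, and Irmak and Paris [IP] the abstract commensurator for $g\ge5$. Stukow and Szepietowski [SS] proved that $\mathrm{Aut}\,\mathcal P(N)=\mathrm{Mod}(N)$ for $g+n\ge4$.

On the large scale, let $S\to N$ be the orientation cover. Katayama and Kuno [KK] showed that $\mathrm{Mod}(N)$ is undistorted in $\mathrm{Mod}(S)$. Stukow, Szepietowski and Szmelter-Tomczuk [SSS] showed that $\mathcal P(N)$ embeds quasi-isometrically in $\mathcal P(S)$, and is quasi-isometric to $\mathrm{Teich}(N)$ with the Weil–Petersson metric. These embeddings do not transfer rigidity, since a quasi-isometry of a subspace need not extend. To our knowledge, the following is the first quasi-isometric rigidity theorem for nonorientable surfaces.

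**Theorem A.** *Let $N=N_{g,n}$ with $g+n\ge8$, and let $X$ stand for either $\mathrm{Mod}$ or $\mathcal P$.*

1. *For every $K$ there is $L$ such that every $(K,K)$-quasi-isometry of $X(N)$ is within distance $L$ of the action of a unique element of $\mathrm{Mod}(N)$.*
2. *If $\Sigma$ is any surface with $\chi(\Sigma)\le-6$, orientable or not, and $X(\Sigma)$ is quasi-isometric to $X(N)$, then $\Sigma$ is homeomorphic to $N$.*

**Corollary B.** *For such $N$, the quasi-isometry groups of $\mathrm{Mod}(N)$, $\mathcal P(N)$ and $(\mathrm{Teich}(N),d_{WP})$ all equal $\mathrm{Mod}(N)$. Every finitely generated group quasi-isometric to $\mathrm{Mod}(N)$ admits a homomorphism to $\mathrm{Mod}(N)$ with finite kernel and finite-index image.*

Some lower bound is necessary, since $\mathrm{Mod}(N_{3,0})=GL_2(\mathbb Z)$ is virtually free. We do not claim that $8$ is optimal. A short independent argument answers the question posed in the introduction of [SSS].

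**Theorem C.** *If $g+n\ge4$, the Weil–Petersson isometry group of $\mathrm{Teich}(N_{g,n})$ is $\mathrm{Mod}(N_{g,n})$.*

**Method.** The orientable proofs rest on flats of top dimension. On $N$, maximal Dehn twist flats have different dimensions, and a curve that cuts $N$ into two nonorientable pieces of odd genus lies in no twist flat of top dimension. Section 2 proves rigidity for maximal flats without a top-dimension hypothesis. Sections 3–5 deduce that a quasi-isometry acts on a poset of subsurfaces. Section 6 shows that this action comes from a homeomorphism on a large enough part of the poset.

**Conventions.** A *curve* is simple, is not boundary parallel, and bounds no disc or Möbius band. Curves and subsurfaces are taken up to isotopy. A *piece* is a component of $\Sigma$ cut along a multicurve. A surface is *big* if it has $\chi\le-2$ or is $S_{1,1}$. The other pieces, $S_{0,3}$, $N_{1,2}$ and $N_{2,1}$, are *small*.

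The piece $N_{1,2}$ contains no two-sided curve. The piece $N_{2,1}$ contains exactly one, which we call its *core*. Every big piece contains a *Farey piece*, meaning $S_{0,4}$ or $S_{1,1}$. We use two known facts.

* **(F1)** $\mathrm{Mod}(\Sigma)$ is the automorphism group of the curve complex for $\Sigma=S_{0,n}$ with $n\ge5$ [K1], and for $\Sigma=N_{g,n}$ with $g+n\ge4$ ([AK], completed in [SS]).
* **(F2)** Every big surface carries a pseudo-Anosov map [Pe, St].

## 2. Maximal flats in median spaces

Let $M$ be a complete connected median metric space of finite rank, with median $\mu$ and intervals $[a,b]$. A *wall* is a partition of $M$ into two convex halfspaces. We use the following standard facts [Bo1, Bo2].

* $M$ is geodesic and is bi-Lipschitz equivalent to a CAT(0) space.
* A closed convex set $F$ has a 1-Lipschitz nearest-point retraction $\pi$, its *gate*. No wall that cuts $F$ separates $z$ from $\pi z$.
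* Every finite set lies in the vertex set of a finite CAT(0) cube complex, of dimension at most the rank, embedded isometrically in $M$. The complex has an $\ell^1$ metric with variable edge lengths.

A *square* is a quadruple $(p,q,q',p')$ such that
$$u(p)-u(q)+u(q')-u(p')=0\tag{1}$$
for the indicator function $u$ of every halfspace. Equivalently, each vertex lies in the interval between its two neighbours. In that case $[p,q']\cong[p,q]\times[p,p']$.

Let $k\ge2$. A *$k$-box* is an isometric copy of an $\ell^1$-product of $k$ nondegenerate compact intervals. A *$k$-flat* is a convex subset isometric to $(\mathbb R^k,\ell^1)$.

A flat $F$ is *maximal* if there is no square $(p,q,q',p')$ with $p'\ne p$ in which $p,q\in F$ differ in every coordinate. A maximal $k$-flat $F$ is *branching* if each of its coordinate hyperplanes equals $F\cap F'$ for some maximal $k$-flat $F'$.

**Theorem 2.1.** *Let $f:M\to M'$ be a bi-Lipschitz homeomorphism between two such spaces, and let $F$ be a branching maximal flat. Then $f(F)$ is a maximal flat and $f|_F$ preserves medians.*

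In top rank, results of this kind are due to Bowditch [Bo2], whose strategy we follow; see also [BBP]. We replace the rank hypothesis by a homological condition, as in the Morse quasiflats of [HKS]. Call a closed set $E\subset M$ homeomorphic to $\mathbb R^k$ *essential* if
$$H_{k-1}(E\setminus p;\mathbb Z/2)\to H_{k-1}(M\setminus p;\mathbb Z/2)$$
is injective for every $p\in E$. Homeomorphisms preserve this property.

**Lemma 2.2.** *A maximal flat $F$ is essential.*

*Proof.* Suppose a sphere around $p$ in $F$ bounds a chain in $M\setminus p$, with compact support $Z$. The gate carries this chain to a chain in $F$ with the same boundary. So $\pi(Z)$ contains the closed $\varepsilon$-ball $B$ about $p$ in $F$, for some $\varepsilon>0$ with $d(p,Z)\ge3\varepsilon$.

Points of $Z\cap\pi^{-1}(B)$ are at distance at least $2\varepsilon$ from $F$. Cover this compact set by finitely many subsets of diameter less than $\varepsilon$. Finitely many hyperplanes cannot cover $B$. Hence one of the subsets contains points $z,z'$ whose gates $q,q'$ differ in every coordinate.

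Put $w=\mu(z,z',q)$ and $w'=\mu(z,z',q')$. A wall that cuts $F$ separates neither $w$ from $q$ nor $w'$ from $q'$. Any other wall separates neither $q$ from $q'$ nor $w$ from $w'$. So $(q,q',w',w)$ is a square. Since $w\in[z,z']$, we have $d(w,z)<\varepsilon$ and hence $w\neq q$. This contradicts maximality. ∎

**Lemma 2.3.** *A $k$-box $B$ in a $k$-dimensional essential set is convex. If $p,q$ are opposite corners of $B$, every square $(p,q,q',p')$ has $p'=p$.*

*Proof.* The sphere $\partial B$ does not bound in $M\setminus z$ for any interior point $z$ of $B$. A square with $p'\ne p$ would give an embedded $B\times[0,1]$, in which it does.

The convex hull of $B$ is a product $I_1\times\dots\times I_k$ of median intervals, and $B=\gamma_1\times\dots\times\gamma_k$ with $\gamma_i\subset I_i$ geodesic. Suppose $\gamma_1\ne I_1$. A geodesic $\gamma_1'\subset I_1$ with the same ends, through a point off $\gamma_1$, misses some interior point $t$ of $\gamma_1$. Take $z$ interior to $B$ with first coordinate $t$.

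A homotopy from $\gamma_1$ to $\gamma_1'$ in $I_1$, relative to the ends, moves $\partial B$ within $M\setminus z$. It ends at the boundary of $\gamma_1'\times\gamma_2\times\dots\times\gamma_k$, a box that misses $z$. This is a contradiction. ∎

**Lemma 2.4.** *Given finitely many $k$-dimensional essential sets through $p$, there is a cube complex $\Upsilon\subset M$ as above, with $p$ a vertex, such that in each of the sets some neighbourhood of $p$ is a union of $k$-cells of $\Upsilon$.*

*Proof.* In each set $E$ take closed balls $D'\subset\operatorname{int}D$ about $p$, and triangulate $D$ finely. Let $\Upsilon$ contain $p$ and all the vertices of these triangulations.

The $\ell^1$ and CAT(0) metrics on $\Upsilon$ are uniformly bi-Lipschitz equivalent. Straightening simplices therefore gives a map $s:D\to\Upsilon$ as close to the inclusion as we wish. After subdividing $\Upsilon$, cellular approximation lets us assume that $s(D)$ lies in the $k$-skeleton. The CAT(0) geodesic homotopy in $M$ from $\partial D$ to $s(\partial D)$ misses $D'$. Since $E$ is essential, $D'\subset s(D)\subset\Upsilon^{(k)}$.

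Make the cells small. For an open $k$-cell $\sigma$ incident to $p$, the set $\sigma\cap E$ is closed in $\sigma$, and it is open by invariance of domain. So $\sigma$ lies in $E$ or misses $E$. The $(k-1)$-skeleton is nowhere dense in $E$, so the closures of the cells lying in $E$ cover a neighbourhood of $p$. ∎

*Proof of Theorem 2.1.* The set $E=f(F)$ is essential. Call $p\in F$ *regular* if $f(p)$ has a neighbourhood in $E$ that is a box.

Two $k$-cells sharing a $(k-1)$-face form a box. So, in the local picture of Lemma 2.4, all points off the $(k-2)$-skeleton are regular. The set $Z\subset F$ of nonregular points is therefore closed, with locally finite $(k-2)$-dimensional Hausdorff measure.

*Step 1: near a regular point $p$, the map $f$ is a product map.* Let $F\cap F_i$, for $1\le i\le k$, be the coordinate hyperplanes through $p$. Apply Lemma 2.4 to $E$ and the sets $f(F_i)$. By Lemma 2.3, both the cells of $E$ and the box neighbourhood of $f(p)$ are convex. So the germs of the $k$-cells of $E$ at $f(p)$ are the $2^k$ orthants of that box.

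Each $f(F\cap F_i)$ is locally a subcomplex of dimension $k-1$. Hence each open orthant germ at $f(p)$ lies in the image of one open orthant at $p$, and each such image contains at least one. By counting, $f$ matches the orthant germs bijectively.

Half-axes are the minimal nontrivial intersections of closed orthants, and two are opposite exactly when no orthant contains both. So $f$ takes germs of coordinate lines to germs of coordinate lines. This holds at every point near $p$, and the matching of directions is locally constant by continuity. Thus $f$ is locally a product of maps of one variable.

*Step 2: coordinate lines map to geodesics.* First, an arc formed by two convex arcs that overlap in a nondegenerate subarc is convex. Indeed, two walls cutting a convex arc do not cross, by the Helly property. So a wall cutting the overlap separates the walls that cut the first end from those that cut the last. The union is therefore a geodesic whose walls pairwise do not cross, and it equals the interval between its ends.

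Almost every coordinate line misses $Z$, so its image is a convex geodesic. By continuity every coordinate line maps to a geodesic.

*Step 3: coordinate rectangles map to squares.* Condition (1) is additive under subdivision of a rectangle, and being a square is a closed condition. By Step 1 the claim holds for rectangles missing $Z$, and hence for rectangles whose interior misses $Z$. By subdivision it holds for rectangles meeting $Z$ in a finite set. By Eilenberg's inequality, almost every coordinate 2-plane meets $Z$ in a locally finite set. So the claim holds for all rectangles.

Now let $u$ be the indicator of a halfspace of $M'$. By Step 3, $u\circ f|_F$ is a sum of functions of one coordinate each. It takes only the values $0$ and $1$, so it depends on at most one coordinate. By Step 2 it is monotone in that coordinate. Thus $f|_F$ preserves medians and takes coordinate boxes to boxes. Lemma 2.3 shows that $E$ is a maximal flat. ∎

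## 3. Coarse geometry through the double cover

In Sections 3–7, all ambient surfaces have $\chi\le-6$. Let $X=X(\Sigma)$. When $X=\mathrm{Mod}(\Sigma)$, fix a finite system $\Gamma$ of curves cutting $\Sigma$ into discs and boundary collars, and regard $x\in X$ as the system $x\Gamma$.

A *domain* is a big piece or, only when $X=\mathrm{Mod}$, an annulus about a two-sided curve. Write $W\perp V$ if $W$ and $V$ are distinct and disjoint. An annulus about a boundary curve of $W$ counts as disjoint from $W$, not as nested in it. A multicurve *cuts* $W$ if it cannot be isotoped off $W$.

For orientable $\Sigma$, let $\mathcal C(W)$, $\pi_W$ and $d_W$ be the usual curve graph, subsurface projection and projection distance. For nonorientable $\Sigma$, define them by lifting to the orientation cover $S$ and using a component of the preimage of $W$.

For a multicurve $\delta$ we define $Q(\delta)\subset X$ as follows.

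* If $X=\mathcal P$, it is the set of pants decompositions containing $\delta$.
* If $X=\mathrm{Mod}$, it is the set of $x$ such that $x^{-1}\delta$ lies in a fixed finite set of representatives of the orbits of multicurves.

Let $\mathrm{Stab}(\delta)$ be the subgroup preserving each curve of $\delta$ and each complementary piece. It acts uniformly coboundedly on $Q(\delta)$. If $\delta$ cuts $W$, then $\pi_WQ(\delta)$ is uniformly bounded.

The *factors* of $\delta$ are the maximal domains not cut by $\delta$. They are the big complementary pieces and, when $X=\mathrm{Mod}$, the annuli about two-sided curves of $\delta$ and about cores of complementary copies of $N_{2,1}$.

**Proposition 3.1.** *There is a constant $C$ such that the following hold.*

1. *For each $T\ge C$, the distance $d(x,y)$ is comparable, up to additive and multiplicative constants, to $\sum_W[d_W(x,y)]_T$. Here $[a]_T$ is $a$ if $a\ge T$, and $0$ otherwise.*
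2. *Suppose $W\neq V$ are not disjoint and $W$ is not nested in $V$. There is $\rho\in\mathcal C(W)$ such that $d_V(x,y)\le C$ whenever a geodesic from $\pi_Wx$ to $\pi_Wy$ stays $C$-far from $\rho$.*
3. *There is a coarsely Lipschitz map $\mu:X^3\to X$ that projects to a $C$-centre of the projected triple in every $\mathcal C(W)$. With the induced operation, every asymptotic cone of $X$ is, after a bi-Lipschitz change of metric, a space as in Section 2.*
4. *Given a point $x_Y\in X$ for each factor $Y$ of $\delta$, some $x\in Q(\delta)$ satisfies $d_W(x,x_Y)\le C$ for every $Y$ and every domain $W$ nested in or equal to $Y$.*

*Proof.* For orientable surfaces, (1) is the distance formula [MM], and (2) combines bounded geodesic image [MM] with Behrstock's inequality [Be]. Statement (3) is in [BeM, Bo2, Bo3].

Let $\Sigma$ be nonorientable, with deck involution $\iota$. Lifting embeds $X(\Sigma)$ quasi-isometrically in $X(S)$ [KK, SSS]. Statement (2) follows by choosing lifts that are not disjoint.

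For (1), let $\tilde W$ be a domain of $S$ in which two lifted points are far apart. We argue as in [RS]. If $\tilde W$ and $\iota\tilde W$ overlapped, the two terms of Behrstock's inequality for a lifted point would be equal by symmetry. Every lifted point would then project near $\partial(\iota\tilde W)$, a contradiction. So the two domains are equal or disjoint, and $\tilde W$ covers a piece, an annulus, or a Möbius band.

In a small piece, all simple arcs and curves have bounded intersection with one fixed curve: $N_{1,2}$ has finitely many of them, and in $N_{2,1}$ they form finitely many orbits while the core is invariant. So projections to the preimage are bounded. Over a Möbius band, $\iota$ reverses twisting. It acts as a coarse reflection on the quasi-line $\mathcal C(\tilde W)$, so invariant systems again project to a bounded set. Thus only lifts of domains of $\Sigma$ contribute to the distance formula of $S$.

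For (3), the coarse median in $X(S)$ of three lifted points is moved boundedly by $\iota$. Any such almost fixed point $z$ is near $X(\Sigma)$:

* For $\mathrm{Mod}$, the element $z^{-1}\iota z$ lies in a finite set. So $z$ is near the centralizer of $\iota$, in which $\mathrm{Mod}(\Sigma)$ has finite index (see [KK]).
* For $\mathcal P$, use Brock's quasi-isometry [Br]. The Weil–Petersson midpoint of $z$ and $\iota z$ is fixed, and every fixed point is near a lifted pants decomposition [SSS].

This defines $\mu$. A cone of $X(\Sigma)$ is then a closed connected median subalgebra of a cone of $X(S)$.

For (4), start with any $x\in Q(\delta)$, and let $Y$ be a nonannular factor. The traces of $x$ and of $x_Y$ on $Y$ are each systems of arcs and curves with bounded pairwise intersections. Such systems fall into finitely many homeomorphism types. So a homeomorphism supported in $Y$ moves $x$ until the two traces have bounded intersection. This bounds $d_W(x,x_Y)$ for $W\subseteq Y$. Do this in each such $Y$, and then adjust the annular factors by Dehn twists. ∎

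## 4. Asymptotic cones

Fix a cone $X_\omega$, with scaling factors $\lambda_\nu$ and its median metric. In statements about the cone, domains, sets of domains and multicurves are sequences, and relations hold $\omega$-almost surely. Write $Q_\omega(\delta)$ for the ultralimit of $Q(\delta_\nu)$, and call $\delta$ *visible* if this set is nonempty.

Say that $x,y\in X_\omega$ *agree on* a set of domains $\mathcal W$ if, for some $T$,
$$\lim_\omega\ \lambda_\nu^{-1}\sum_{W\in\mathcal W_\nu}[d_W(x_\nu,y_\nu)]_T=0 .$$
We have $[a+b+c]_{3T}\le3([a]_T+[b]_T+[c]_T)$. With Proposition 3.1, this shows that agreement is independent of representatives and is an equivalence relation compatible with $\mu$. Points that agree on all domains are equal.

Proposition 3.1(1) and (4) now give the following description.

* A nonempty $Q_\omega(\delta)$ is an agreement class for the set of domains cut by $\delta$. It is closed and convex.
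* It is the product of one *slice* for each factor $Y$. A $Y$-slice is an agreement class for the domains not contained in $Y$.
* If $Y$ contains no other domain, the slice is a cone of $\mathcal C(Y)$. For an annulus about $c$ it is a line, called a *$c$-line*. For a Farey piece, when $X=\mathcal P$, it is a geodesically complete $\mathbb R$-tree with infinite valence at every point.
* If $\delta,\delta'$ are visible and $\delta\cup\delta'$ is a multicurve, then $\delta\cup\delta'$ is visible. To see this, apply (4) with all $x_Y$ equal to the basepoint, and then (1).

By coboundedness, if $\delta\subset\tau$, then every point of $Q_\omega(\delta)$ lies in $Q_\omega(h\tau)$ for some $h\in\mathrm{Stab}(\delta)$. We call this *translating $\tau$ to the point*.

**Lemma 4.1.** *If a nonempty open subset of $Q_\omega(\delta)$ lies in $Q_\omega(\delta')$, then $\delta'$ cuts no factor of $\delta$.*

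*Proof.* Let $Y$ be a factor. By (F2) and coboundedness, each point of $Q(\delta)$ lies on an orbit of a pseudo-Anosov map or twist of $Y$ that makes uniform linear progress in $\mathcal C(Y)$. So the open set contains points that disagree on $\{Y\}$. ∎

For a set $\mathcal W$ of domains, put $\mathcal W^\perp=\{V: V\perp W\text{ for all }W\in\mathcal W\}$. Call the sets of this form *regions*. An intersection of regions is a region.

By considering the complement of the subsurface filled by $\mathcal W$, one sees that a region consists of the domains contained in finitely many pairwise disjoint domains, its *components*. So chains of regions have bounded length. Hence each $A\subset X_\omega$ has a *carrier* $\operatorname{car}A$, the smallest region outside which all points of $A$ agree. It is nonempty if $A$ has two points.

**Lemma 4.2.** *If $(p,q,q',p')$ is a square, then $\operatorname{car}\{p,q\}=\operatorname{car}\{p',q'\}$ and $\operatorname{car}\{p,q\}\perp\operatorname{car}\{p,p'\}$.*

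*Proof.* Replace the representatives by
$$p_1=\mu(p,q,p'),\quad q_1=\mu(p,q,q'),\quad p_1'=\mu(p',q',p_1),\quad q_1'=\mu(p',q',q_1).$$
These represent the same four points of the cone. In a tree, the formulas give either $p_1=q_1$ and $p_1'=q_1'$, or $p_1=p_1'$ and $q_1=q_1'$. By tree approximation, the same alternative holds up to uniform error in every $\mathcal C(W)$. This proves the first claim.

Suppose $d_W(p_1,q_1)$ and $d_V(p_1,p_1')$ both exceed a large constant. Then $W\ne V$. If they are not disjoint, we may assume by symmetry that $W$ is not nested in $V$. In $\mathcal C(W)$, the pairs $\{p_1,p_1'\}$ and $\{q_1,q_1'\}$ are bounded and far apart, so one of them is far from $\rho$. Proposition 3.1(2) then bounds $d_V(p_1,p_1')$, a contradiction. So $W\perp V$, which proves the second claim. ∎

In particular, suppose $Q_\omega(\tau)$ is a product of at least two lines or trees as above. Then any product of lines, one from each factor, is a maximal flat, because no domain is disjoint from all the factors.

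**Lemma 4.3.** *If all points of a maximal flat $E$ agree on the domains cut by $\delta$, then $E\subset Q_\omega(\delta)$.*

*Proof.* Suppose $p\in E\setminus Q_\omega(\delta)$, and take $q\in E$ differing from $p$ in every coordinate. By Proposition 3.1(4), choose $\bar p_\nu,\bar q_\nu\in Q(\delta_\nu)$ that coarsely match $p_\nu,q_\nu$ in every domain not cut by $\delta_\nu$.

Choose $y_\nu$ on a path from $p_\nu$ to $\bar p_\nu$ so that $p'_\nu=\mu(p_\nu,\bar p_\nu,y_\nu)$ defines a point $p'\neq p$ of the cone. Put $q'_\nu=\mu(q_\nu,\bar q_\nu,y_\nu)$.

On the uncut domains, $p'$ agrees with $p$ and $q'$ with $q$. On the cut domains, $p$ agrees with $q$ and $p'$ with $q'$. So $q'$ is also a point of the cone, and $(p,q,q',p')$ is a square. This contradicts maximality. ∎

## 5. Quasi-isometries act on subsurfaces

A *side* is a connected subsurface $R$ whose closed complement $R^\perp$ is also connected, neither being a disc. We write $\partial R$ for their common frontier. Let $\mathcal B(\Sigma)$ be the set of sides with both $R$ and $R^\perp$ big, ordered by inclusion. Their frontiers are called *bonds*.

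A two-sided curve is *good* if it does not bound $N_{2,1}$. All curves of a bond are good.

**Proposition 5.1.** *Let $X=\mathcal P$, and let $f:X_\omega(\Sigma)\to X_\omega(\Sigma')$ be a bi-Lipschitz homeomorphism. There is an order-preserving map $R\mapsto R'$ on sides of visible bonds, commuting with $\perp$, such that $f(Q_\omega(\partial R))=Q_\omega(\partial R')$.*

*Proof.* A maximal family of disjoint Farey pieces gives a product of trees. If there are at least two factors, its products of lines are branching maximal flats. Call them *Farey flats*.

We first show that for each bond $\partial R$ there is a maximal family not cut by $\partial R$. A side equal to $S_{1,1}$ goes into the family. Cut any other side into a connected planar piece.

* If its Euler characteristic is even, divide it into copies of $S_{0,4}$.
* Otherwise it has at least five boundary components. Remove a pair of pants containing two of them, and divide the rest.

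If both sides need a pair of pants, choose the two so that they share no curve of $\partial R$. If a leftover pair of pants closes up to $S_{1,1}$, add that torus to the family. The remaining pieces are small, so the family is maximal.

Let $U$ be a Farey piece that is disjoint from some domain and whose bounding multicurve is visible. A *$U$-line* is a line in a $U$-slice. By translation, every $U$-line lies in a Farey flat, so its image is a convex line by Theorem 2.1. Let $\sigma(U)$ be the smallest region containing the carriers of all these images.

Two convex lines at finite Hausdorff distance are parallel: the gate maps between them are onto and produce squares. So parallel $U$-lines have images with the same carrier. If $U\perp U'$, any $U$-line and $U'$-line have parallel copies in a common Farey flat. Lemma 4.2 gives $\sigma(U)\perp\sigma(U')$.

Let $\mathcal R$ be the smallest region containing $\sigma(U)$ for all such $U\subset R$. The region defined in the same way by $R^\perp$ lies in $\mathcal R^\perp$, so $\mathcal R$ and $\mathcal R^\perp$ are both nonempty.

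The components of $\mathcal R$ are complementary components of the subsurface filled by $\mathcal R^\perp$. Hence each component of the complement of their union contains a domain, and is a component of $\mathcal R^\perp$. So the two regions divide $\Sigma'$ into big pieces along a multicurve $\eta$. A minimal disconnecting subset $\delta'\subset\eta$ is a bond.

Each point of $Q_\omega(\partial R)$ lies in a Farey flat whose pieces lie in $R$ or $R^\perp$. The coordinate lines of its image are carried by $\mathcal R$ or $\mathcal R^\perp$. By Lemma 4.3,
$$f(Q_\omega(\partial R))\subset Q_\omega(\eta)\subset Q_\omega(\delta').$$
Likewise $f^{-1}(Q_\omega(\delta'))\subset Q_\omega(\delta'')$ for some bond $\delta''$. Lemma 4.1 gives $\delta''\subset\partial R$, so $\delta''=\partial R$ and all these inclusions are equalities. Lemma 4.1 then gives $\eta=\delta'$.

Thus $\mathcal R$ is the set of domains in one side $R'$ of $\delta'$. The construction preserves order and commutes with $\perp$. ∎

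**Proposition 5.2.** *Let $X=\mathrm{Mod}$, and let $f:X_\omega(\Sigma)\to X_\omega(\Sigma')$ be a bi-Lipschitz homeomorphism. For every visible good curve $c$ there is a good curve $c'$ such that $f$ takes $c$-lines to $c'$-lines and $f(Q_\omega(c))=Q_\omega(c')$.*

*Proof.* First, every multicurve of good curves extends to a maximal two-sided multicurve $\tau$ of good curves. Take any maximal extension, and suppose one of its curves $b$ bounds $N_{2,1}$. The core of this piece is also in the extension. The two pieces adjacent to $b$ together form $S_{0,4}$ or $N_{1,3}$. Replace $b$ by a two-sided curve of this union that separates the two copies of the core. The new curve is nonseparating in $\Sigma$, so it is good, and maximality is kept. Repeat.

For visible such $\tau$, the set $F=Q_\omega(\tau)$ is a maximal flat. For $c\in\tau$, the piece of $\Sigma\setminus(\tau\setminus c)$ containing $c$ is big. A homeomorphism of that piece changes $\tau$ into a multicurve $\tau'$ in which $c$ is replaced by a curve crossing $c$.

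Using $\mathrm{Stab}(\tau)$, we can make $F'=Q_\omega(\tau')$ pass through any given point of $F$. Then $F\cap F'$ is the hyperplane through that point transverse to the $c$-lines. So Theorem 2.1 applies to $F$, and equally to $F'$.

Let $\ell$ be a coordinate line of $E=f(F)$, with carrier $\mathcal R$.

*Claim. If a two-sided curve $e$ cuts no domain of $\mathcal R\cup\mathcal R^\perp$, then $\ell$ is an $e$-line.*

By Lemmas 4.2 and 4.3, any maximal flat with $\ell$ as a coordinate line lies in $Q_\omega(e)$. This set is the product of an $e$-line with another space, and a convex subset of a product is a product. By maximality, the flat contains the $e$-line through each of its points.

Suppose $\ell$ is not an $e$-line. Choose $F'$ so that $E\cap f(F')$ is the hyperplane of $E$ that contains $\ell$ and is transverse to the $e$-lines. Both flats contain the $e$-lines through points of $\ell$, a contradiction. This proves the claim.

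Such a curve $e$ exists. Take the core of an annular component of $\mathcal R$, or a two-sided boundary curve of a nonannular component; the latter has one because $\mathcal R^\perp\ne\emptyset$. So $\ell$ is an $e$-line and $\mathcal R=\{e\}^{\perp\perp}$. If $e$ bounded $N_{2,1}$, the core of that piece would also satisfy the hypothesis of the claim, which is impossible. So $e$ is good.

Every $c$-line lies in some flat $F$ as above. All $c$-lines are at finite Hausdorff distance from each other, so their images are $c'$-lines for a single $c'$. Thus $f(Q_\omega(c))\subset Q_\omega(c')$, and applying this to $f^{-1}$ gives equality. ∎

**Proposition 5.3.** *A $(K,K)$-quasi-isometry $f:X(\Sigma)\to X(\Sigma')$ induces a poset isomorphism $\varphi:\mathcal B(\Sigma)\to\mathcal B(\Sigma')$ commuting with $\perp$. If $\partial R$ is a single curve, then $f(Q(\partial R))$ and $Q(\partial\varphi R)$ are at Hausdorff distance bounded in terms of $K$ and the two spaces.*

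*Proof.* We use the limiting argument of [KL]. Let $\mathcal D$ be the set of bonds if $X=\mathcal P$, and the set of good curves if $X=\mathrm{Mod}$. Any member of $\mathcal D$ cuts a factor of any other member.

Call two sets *$(y,r,\varepsilon)$-close* if each point of either set within distance $r$ of $y$ is within $\varepsilon r$ of the other set. The following hold uniformly in $f$ and $\delta\in\mathcal D$, for $y,y'\in f(Q(\delta))$.

1. For each $\varepsilon$ and all large $r$, the set $f(Q(\delta))$ is $(y,r,\varepsilon)$-close to $Q(\delta')$ for some $\delta'\in\mathcal D$.
2. For small $\varepsilon$ and large $r$, any such $\delta'$ for $(y,r)$ equals any such $\delta'$ for $(y',r')$, provided $d(y,y')\le r/2$ and $r\le r'\le2r$.

Indeed, rescale a sequence of counterexamples by $r$. For (1), this contradicts Proposition 5.1 or 5.2. For (2), with $\varepsilon\to0$, it contradicts Lemma 4.1.

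Fix a suitable $\varepsilon$ and a lower bound $r_0$ for $r$. By (2), $\delta'$ is independent of $r\ge r_0$, and then of $y$. So $f(Q(\delta))$ lies within $\varepsilon r_0$ of $Q(\delta')$. Apply the same to a quasi-inverse and use Lemma 4.1. We obtain a bijection $\delta\mapsto\delta'$ with uniformly bounded Hausdorff distances.

Now use a cone with constant basepoints and constant $f$. If $X=\mathcal P$, Proposition 5.1 lifts the bijection of bonds to an order-preserving bijection $\varphi$ of sides. Its composite with the map given by a quasi-inverse preserves order and preserves each pair $\{R,R^\perp\}$. So the composite is its own inverse, and $\varphi^{-1}$ preserves order too.

If $X=\mathrm{Mod}$, distinct good curves $b,c$ are disjoint exactly when $Q_\omega(b)$ contains a $c$-line. So we have an isomorphism of the disjointness graphs of good curves.

Let $\delta$ be a multicurve of good curves. Its small complementary pieces contain no two-sided curve. Each big one contains a good curve, by the first step of Proposition 5.2. By (F2), the good curves in a big piece fill it, and any two of them cross a third. So the big pieces correspond to the join factors of the link of $\delta$.

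The bonds are therefore the minimal $\delta$ whose link has at least two join factors. Inclusion of sides is inclusion of these factors. This defines $\varphi$. ∎

## 6. Combinatorial rigidity

Put $m=2-\chi(\Sigma)\ge8$; for $N_{g,n}$ this is $g+n$. The *rank* of a side is $r(R)=1-\chi(R)$, so that $r(R)+r(R^\perp)=m$. We say $R'$ *covers* $R$ if $R\subset R'$ and $r(R')=r(R)+1$. A side is *simple* if its frontier is connected. We use hyperbolic geodesics to realize all inclusions at once.

### 6.1 Recognizing simple sides

**Lemma 6.1.** *An isomorphism $\mathcal B(\Sigma)\to\mathcal B(\Sigma')$ preserves rank differences of nested sides, and preserves simple sides.*

*Proof.* A *move* in a side cuts it along a nonseparating arc with one end on the frontier and the other on the frontier or on $\partial\Sigma$. It transfers a copy of $S_{0,3}$ or $N_{1,2}$ to the other side.

Let $R\subsetneq R'$. Every component between them meets both frontiers, and some component $P$ has $\chi<0$. If $P$ has genus, meets $\partial\Sigma$, or has two curves on $\partial R$, then it contains an arc that gives a move in $R^\perp$. Otherwise $P$ is planar with at least two curves on $\partial R'$, and any essential arc with both ends on $\partial R$ does so. Hence the rank difference is the length of a longest chain from $R$ to $R'$.

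We claim that $R$ is simple if and only if every closed interval $[R_1,R_2]$ of rank difference $2$ containing $R$ is infinite. If $R$ is simple, the surface between $R_1$ and $R_2$ is connected with $\chi=-2$. Applying powers of a pseudo-Anosov map to an intermediate side shows that the interval is infinite.

Suppose instead that $\partial R$ has $j\ge2$ curves. Either both sides have rank $4$, or one has rank at least $5$. Make one move in each side in the first case, and two moves in a side of rank at least $5$ in the second. The two moves can be made to involve disjoint sets of frontier curves:

* If $j\ge4$, use arcs joining disjoint pairs of curves.
* If $j\le3$, a side of rank at least $4$ contains a crosscap, a handle, or a component of $\partial\Sigma$. Each of these allows a move based at any single frontier curve. This settles the first case.
* In a side of rank at least $5$ with $j=3$, use one such move and an arc joining the other two curves. If $j=2$, the side contains two such features; use one for each curve.

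We get an interval of rank difference $2$ containing $R$. The surface between its ends consists of annuli and two copies of $S_{0,3}$ or $N_{1,2}$. These contain no two-sided curves, so the interval is finite. ∎

### 6.2 Standard sides

A *hole* is a simple side of rank $1$, that is, a Möbius band or a boundary collar. A *sphere model* is a set of $m$ disjoint holes; its complement is $S_{0,m}$.

A simple side $R$ is *standard* if each of $R$ and $R^\perp$ is planar or nonorientable. Equivalently, $\partial R$ lies in the complement of a sphere model. Let $\mathcal S_k(\Sigma)$ be the set of standard sides with $k\le r\le m-k$. An *isomorphism* between such sets is a bijection preserving rank, covers and $\perp$.

Let $\hat\Sigma$ be the capped-off surface, and put
$$V=H_1(\hat\Sigma;\mathbb Z/2)\oplus(\mathbb Z/2)^{\pi_0(\partial\Sigma)},$$
with the sum of the intersection form and the standard form. A simple side $R$ determines a nondegenerate subspace $V(R)$ of dimension $r(R)$, and $V(R^\perp)=V(R)^\perp$. A hole determines a vector, its *class*. If $V(R)$ is spanned by classes of holes, then $R$ is planar or nonorientable.

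Join the holes of a sphere model cyclically by disjoint arcs. For a cyclic interval $I\subset\mathbb Z/m$, let $R_I$ be a neighbourhood of the holes in $I$ and the arcs between them. We call this family a *necklace* (compare [AL]). Every standard side lies in a necklace.

**Lemma 6.2.** *Let $k\in\{2,3\}$. Suppose simple sides $T_I$ are given for $k\le|I|\le m-k$, with $r(T_I)=|I|$, $T_{I^c}=T_I^\perp$, and $T_I\subset T_J$ for $I\subset J$. Then there are orthogonal hole classes $u_i$ such that $V(T_I)=\langle u_i:i\in I\rangle$. In particular, the $T_I$ are standard.*

*Proof.* Put $A_j=V(T_{[j,j+k-1]})$. Consecutive spaces $A_j,A_{j+1}$ are hyperplanes in a common space. So $A_{i-k+1}\cap\dots\cap A_i$ contains a nonzero vector $u_i$.

This vector lies in $V(T_I)$ whenever $i\in I$, and so it is orthogonal to $V(T_I)$ whenever $i\notin I$. Thus the $u_i$ are pairwise orthogonal, and $u_i$ is the class of a hole between $T_{[i-k,i-1]}$ and $T_{[i-k,i]}$. ∎

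**Lemma 6.3.** *Let $N$ be nonorientable. An isomorphism $\varphi:\mathcal B(N)\to\mathcal B(\Sigma')$ commuting with $\perp$ restricts to an isomorphism $\mathcal S_3(N)\to\mathcal S_3(\Sigma')$. Moreover, $\Sigma'$ is planar or nonorientable and has the same $m$.*

*Proof.* Take a necklace, and put $T_I=\varphi R_I$ for $3\le|I|\le m-3$. By Lemma 6.1, these sides are simple and $r(T_I)=|I|+t$ for a constant $t\ge-1$.

Define $A_j$ as above, with $k=3$. The spaces $A_1$ and $A_4$ are orthogonal and nondegenerate, so they meet trivially. On the other hand, $\dim(A_1\cap\dots\cap A_4)\ge t$. Hence $t\le0$.

If $t=-1$, the sides $T_{[j,j+2]}$ are one-holed tori. Then $A_j$ and $A_{j+1}$ both equal $\{v\in V(T_{[j,j+3]}):v\cdot v=0\}$. This gives $A_1=A_4$, a contradiction.

So $t=0$. Now apply Lemma 6.2, and repeat the argument for $\varphi^{-1}$. ∎

### 6.3 Recovering smaller sides

The next step adapts the sharing pairs of Brendle and Margalit [BrM].

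Suppose $Z$ covers $Y$ and both are simple. Then $Z\setminus Y$ is $S_{0,3}$ or $N_{1,2}$. Cutting it along an essential arc with ends on $\partial Z$ leaves only annuli and Möbius bands. This gives:

$(*)$ *If an essential arc of $Z$ with ends on $\partial Z$ misses $Y$, then $Y$ is isotopic to a component of its complement. The other component, if there is one, is a hole.*

**Lemma 6.4.** *Let $Z,T$ be simple sides with $r(T^\perp)\ge2$ and $\dim(V(Z)\cap V(T))=r(Z)-1\ge1$. Then at most one simple side covered by $Z$ lies in $T$.*

*Proof.* Any such side $Y$ has $V(Y)=V(Z)\cap V(T)$. If $\partial T$ and $\partial Z$ are disjoint, the hypotheses force $T\subset Z$, so $Y=T$. Otherwise apply $(*)$ to an arc of $\partial T\cap Z$. Distinct complementary components of that arc have different subspaces $V$, so $Y$ is determined. ∎

Let $D$ be a standard side, or a planar or nonorientable $\Sigma$ with a disc removed. Mark an interval on its frontier. A *tether* is a hole of $D$ joined to that interval by an arc. A *fan* is a system of $1-\chi(D)$ disjoint tethers.

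Fix a fan in which the Möbius bands come first. The group $G$ of mapping classes of $D$ that fix the frontier pointwise is generated by:

* (a) half-twists exchanging consecutive holes of the same type;
* (b) slides of a boundary component through one crosscap, along a loop missing the other tethers;
* (c) twists about the curves through two consecutive crosscaps;
* (d) the twist about the curve through the first four crosscaps.

This follows from the generators of the mapping class group of $N_{h,1}$ in [PS] and the Birman exact sequence; compare [K2]. Each generator fixes all but at most four tethers of the fan.

**Lemma 6.5.** *If $r(D)\ge5$, any two tethers that belong to fans are joined by a sequence of tethers in which consecutive ones lie in a common fan.*

*Proof.* We use Putman's argument [Pu]. By the classification of surfaces, each such tether lies in a $G$-translate of the fixed fan. The fixed fan shares a tether with its image under each generator. Induct on word length. ∎

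**Proposition 6.6.** *For planar or nonorientable surfaces and $k\in\{2,3\}$, every isomorphism $\varphi:\mathcal S_k(\Sigma)\to\mathcal S_k(\Sigma')$ extends uniquely to an isomorphism $\mathcal S_{k-1}(\Sigma)\to\mathcal S_{k-1}(\Sigma')$.*

*Proof.* Let $Y$ be standard of rank $k-1$. For a tether $\tau$ in a fan of $Y^\perp$, let $Y\tau$ be a neighbourhood of $Y\cup\tau$. Every standard side covering $Y$ has this form.

*Step 1. If $\tau\neq\tau'$ lie in a fan, then $\varphi(Y\tau)$ and $\varphi(Y\tau')$ cover a unique common simple side $C(\tau,\tau')$, and it is standard.*

Choose a necklace with $Y\tau=R_{[1,k]}$ and $Y\tau'=R_{[2,k+1]}$. Put $T_I=\varphi R_I$, take $u_i$ from Lemma 6.2, and set
$$a=T_{[1,k]},\quad b=T_{[2,k+1]},\quad Z=T_{[1,k+1]},\quad x=T_{[k+1,2k]},\quad y=T_{[2-k,1]}.$$
Then $x$ is disjoint from $a$, and $y$ from $b$. Also $x$ is disjoint from $y$, because $m\ge3k-1$.

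The subspaces $V$ show that $\partial x$ and $\partial y$ both cross $\partial Z$. So they contain disjoint essential arcs $\alpha,\beta$ of $Z$, which miss $a,b$ respectively.

The endpoints of $\alpha$ and $\beta$ are unlinked on $\partial Z$. This is clear if either arc separates. Otherwise the arcs close up to one-sided curves of classes $u_{k+1}$ and $u_1$, and $u_{k+1}\cdot u_1=0$.

If $\alpha$ is nonseparating, take the arc of $\partial Z$ between its ends that misses $\beta$, and replace $\alpha$ by the frontier of a neighbourhood of their union. Then treat $\beta$ in the same way. By $(*)$, the two arcs now cut off holes of distinct classes $u_{k+1}$ and $u_1$, with complements $a$ and $b$.

These holes are disjoint. What remains of $Z$ is a simple side $C\subset a\cap b$ with $V(C)=\langle u_2,\dots,u_k\rangle$. It is standard because $V(C)$ and $V(C)^\perp$ are spanned by hole classes. It is unique by Lemma 6.4.

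*Step 2. If distinct $\tau,\tau',\tau''$ lie in a fan, then $C(\tau,\tau')=C(\tau,\tau'')$.*

The sides $Y\tau$ and $Y\tau'\tau''$ occur in some necklace as $R_{[1,k]}$ and $R_{[2,k+2]}$. By Lemma 6.2, the subspaces of their images meet in dimension $k-1$. Both $C(\tau,\tau')$ and $C(\tau,\tau'')$ lie in both images, so Lemma 6.4 applies.

*Step 3.* Apply Lemma 6.5 to $(Y\tau)^\perp$, which has rank $m-k\ge5$. With Step 2, it shows that $C(\tau,\tau')$ is independent of $\tau'$. Applied to $Y^\perp$, it then shows that $C(\tau,\tau')$ is independent of $\tau$ too.

Define $\varphi Y$ to be this side. It is the unique standard side covered by the images of all standard covers of $Y$. Put $\varphi(Y^\perp)=(\varphi Y)^\perp$. The same construction for $\varphi^{-1}$ gives the inverse map. ∎

### 6.4 Producing a homeomorphism

**Proposition 6.7.** *For planar or nonorientable surfaces, every isomorphism $\varphi:\mathcal S_1(\Sigma)\to\mathcal S_1(\Sigma')$ is induced by a homeomorphism, unique up to isotopy.*

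*Proof.* A mapping class that fixes the holes of a sphere model and every curve in their complement is trivial. This follows from (F1) and the triviality of the mapping class group of a Möbius band relative to its boundary. Uniqueness follows.

Write $R\preceq R'$ if a chain of covers leads from $R$ to $R'$. A hole $Y$ is a boundary collar exactly when $Y\preceq R$ or $Y\preceq R^\perp$ for every $R$, since by (F2) the core of a Möbius band crosses some standard frontier. So $\varphi$ preserves the two types of hole, and the surfaces have the same number $g$ of crosscaps.

We induct on $g$, with a gluing argument like those of [AK, SS]. If $g\le1$, curves correspond to the pairs $\{R,R^\perp\}$ in which neither member is a collar, and $\preceq$ detects disjointness. By (F1), a homeomorphism induces $\varphi$ on curves. Ranks and covers then show that it induces $\varphi$ on sides.

Let $g\ge2$, and let $Y$ be a standard Möbius band. The surface $Y^\perp$ has the same $m$ and has $g-1$ crosscaps. Its standard sides correspond to the sides $R$ with $Y\preceq R$ or $Y\preceq R^\perp$. By induction, and by extending over $Y$, some homeomorphism $h_Y:\Sigma\to\Sigma'$ induces $\varphi$ on these sides.

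By the first paragraph, $h_Y$ is the same for all Möbius bands $Y$ in one sphere model $\Delta$. Call it $h_\Delta$. It remains to show that $h_\Delta$ is independent of $\Delta$.

The group $G$ for $\Sigma$ minus a disc acts transitively on sphere models. So it suffices to compare $\Delta$ with $s\Delta$ for a generator $s$.

Generators (a) and (b) preserve some Möbius band of the model, up to permutation. In $N_{2,1}$, the pairs of disjoint one-sided curves are exactly the pairs $\{\beta,T\beta\}$, where $T$ is the twist about the core [PP; SS, §3]. So $\Delta$ and $s\Delta$ also share a Möbius band in case (c). They share one in case (d) if $g\ge5$. In all these cases $h_\Delta=h_{s\Delta}$.

The last case is (d) with $g=4$, so that $n\ge4$. Let $Y\in\Delta$ be a Möbius band. The twisting curve crosses its core once and has orientable complement. So $Y$ and $sY$ are disjoint, and their complement is $P\cong S_{1,n+2}$.

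Every planar simple side of $\Sigma$ contained in $P$ is standard in both $Y^\perp$ and $(sY)^\perp$. So $h=h_Y^{-1}h_{sY}$ fixes all these sides. Their frontiers fill $P$, by (F2). Hence $h$ has finite order and is represented by an isometry of a hyperbolic metric.

This isometry preserves a side $S_{0,n+1}\subset P$ and every curve in it. By (F1) it is the identity there, and so it is the identity everywhere. ∎

## 7. Proofs of Theorem A and Corollary B

Let $f:X(N)\to X(\Sigma)$ be a $(K,K)$-quasi-isometry. Proposition 5.3 gives an isomorphism $\varphi$. By Lemma 6.3, two applications of Proposition 6.6, and Proposition 6.7, a homeomorphism $h:N\to\Sigma$ induces $\varphi$ on $\mathcal S_3(N)$. This proves part (2).

For part (1), replace $f$ by $h^{-1}f$. Then $f$ preserves $Q(\partial R)$ up to uniform Hausdorff distance for every $R\in\mathcal S_3(N)$. By (F2), there is a finite set $\Gamma_0$ of such curves $\partial R$ that fills $N$, so every domain is cut by one of them.

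By coboundedness, for each $x\in X(N)$ there is $w\in\mathrm{Mod}(N)$ such that $x$ is uniformly close to $Q(wc)$ for all $c\in\Gamma_0$. The same is then true of $f(x)$. Each domain $W$ is cut by some $wc$, so $d_W(x,f(x))$ is uniformly bounded. By Proposition 3.1(1), so is $d(x,f(x))$.

A mapping class at bounded distance from the identity fixes each such $\partial R$, by Lemma 4.1. It therefore acts trivially on $\mathcal S_3(N)$. It is trivial by the uniqueness statements in Propositions 6.6 and 6.7. This proves Theorem A. ∎

The quasi-isometry groups in Corollary B follow, using the coarsely equivariant quasi-isometry of [SSS] for $\mathrm{Teich}(N)$.

Let $q:\Lambda\to\mathrm{Mod}(N)$ be a quasi-isometry from a finitely generated group. Conjugating left translations by $q$ gives uniform quasi-isometries of $\mathrm{Mod}(N)$. Theorem A turns these into a homomorphism $\Lambda\to\mathrm{Mod}(N)$ at bounded distance from $q$. A homomorphism that is a quasi-isometry has finite kernel and finite-index image. ∎

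## 8. Proof of Theorem C

We adapt Wolpert's argument for orientable surfaces [W]. The Weil–Petersson completion of $\mathrm{Teich}(S)$ is CAT(0). It is a union of convex Riemannian strata indexed by multicurves. The interior of a geodesic from stratum $\delta$ to stratum $\delta'$ lies in stratum $\delta\cap\delta'$ [DW, W].

It follows that the completion of $\mathrm{Teich}(N)$ is the fixed set of $\iota$. Its strata $T_\delta$ are convex manifolds indexed by the multicurves of $N$, and $T_{\delta'}\subset\overline{T_\delta}$ exactly when $\delta\subset\delta'$. Pants decompositions give one-point strata, and these points are coarsely dense [SSS, §4].

Two distinct points lie in the same stratum exactly when the geodesic between them extends past both ends. So an isometry $f$ permutes the strata and induces an automorphism of the curve complex. By (F1), after composing with a unique mapping class we may assume that $f$ preserves every stratum. It then fixes the one-point strata, so its displacement function is bounded.

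We show by induction on dimension that $f$ fixes each stratum pointwise. Let $x\in T_\delta$. Take the geodesic to $x$ from a one-point stratum in $\overline{T_\delta}$, and extend it maximally within $T_\delta$. It either ends in a lower stratum or is an infinite ray.

Along this geodesic the displacement is convex, nonnegative, and zero at the start. In the first case it is also zero at the end, and in the second it is bounded. Either way it vanishes identically, so $f(x)=x$. ∎
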